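\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[capitalise]{cleveref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Polytopes whose nonsimple vertices form a face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pineda-Villavicencio, Ugon and Yost proved that a $d$-polytope is determined by its graph if its excess degree is at most $d-1$, or if it has $d+k$ vertices, $k\ge5$, of which at most $d-k+3$ are nonsimple. We give a short proof of both theorems from textbook facts alone. Apart from the classical case $d\le3$, either hypothesis forces the nonsimple vertices to form a face, and one count in the style of Kalai then identifies all the facets. In the second theorem, the bound $d-k+3$ is relaxed to $d-(k-1)/2$, for every $k$.
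\end{abstract}

\maketitle

\section{Introduction and summary}

Let $P$ be a polytope of dimension $d$. Its vertices and edges form its \emph{graph}. We identify each face with its set of vertices, so that $|F|$ is the number of vertices of the face $F$. We say that $P$ is \emph{reconstructible} from its graph if every isomorphism onto the graph of another $d$-polytope carries facets to facets. Since faces are intersections of facets, such an isomorphism preserves the whole face lattice.

The \emph{excess} of a vertex $v$ is $\xi(v):=\deg v-d$, and the excess $\xi(P)$ of the polytope is the sum of these numbers. A vertex is \emph{simple} if its excess is zero, and \emph{nonsimple} otherwise. The polytope is simple if $\xi(P)=0$. We regard the empty face as a simplex, and so as a simple polytope.

Reconstructibility is trivial for $d\le2$ and follows from Whitney's work \cite{Whi32} for $d=3$. For simple polytopes it is due to Blind and Mani \cite{BliMan87}, and Kalai \cite{Kal88} gave a proof by counting sinks. Doolittle \cite{Doo17} and Doolittle, Nevo, Pineda-Villavicencio, Ugon and Yost \cite{DNPUY19} extended the result to polytopes with at most two nonsimple vertices, and showed that three are too many when $d=4$. Bayer \cite{Bay18} surveys the subject.

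Pineda-Villavicencio, Ugon and Yost \cite{PUY20} established reconstructibility for two further classes.
\begin{description}
\item[Small excess] The $d$-polytopes with $\xi(P)\le d-1$.
\item[Few vertices] The $d$-polytopes with $d+k$ vertices, of which at most $d-k+3$ are nonsimple if $k\ge5$, at most $d-2$ if $k=4$, and at most $d-1$ if $k\le3$.
\end{description}
The first is their main theorem. Its proof relies on the classification of polytopes with excess at most $d-1$ in \cite{PUY18}, on the theorem for two nonsimple vertices, on Joswig's reconstruction theorem \cite{Jos00}, and on a further sink count for some of the facets. The proof of the second relies on the theorem for two nonsimple vertices and on a theorem about pyramids, which is derived from results on Minkowski decomposability. Here we prove both reconstruction theorems without any of these results.

In \S2 we consider a face that is maximal among those whose quotient is not a simplex. Its quotient is a simple polytope, and so has many vertices. This observation replaces the structure theory.

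In \S3 we show that if the nonsimple vertices lie in a face $K$ of dimension at most $d-2$, then the graph and the faces of $K$ determine the polytope. The counting principle is Kalai's. The ideas of counting only simple sinks, and of placing one face first and a disjoint face last by turning a hyperplane, come from \cite{Doo17,DNPUY19}. We allow the two faces to overlap, so that one argument treats all facets, however they meet $K$. We also compare two polytopes directly, and so need no characterisation of the subgraphs that come from facets.

In \S4 we deduce the theorem on few vertices, under a hypothesis that is weaker for $k\ge7$. We do not revisit the pyramid theorem or the lists of small polytopes in \cite{PUY20}. In \S5, which does not depend on \S4, we prove the main theorem, \cref{thm:excess}.

Besides Whitney's theorem, we use only the following standard facts; see \cite[Lectures 2 and 3]{Zie95}.

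\begin{enumerate}[(F1)]
\item The graph of a $d$-polytope is $d$-connected (Balinski's theorem \cite{Bal61}).
\item If an affine function is larger at some vertex of a face $J$ than at the vertex $x\in J$, then it is larger at some neighbour of $x$ in $J$ than at $x$.
\item For a nonempty proper face $R$ of $P$, the faces containing $R$ form the face lattice of a polytope $P/R$ of dimension $d-1-\dim R$, the \emph{quotient}. The vertices of $P/R$ are the faces that \emph{cover} $R$, that is, have $R$ as a facet. The vertex figure of $P/R$ at such a face $L$ is $P/L$.
\item A vertex $x$ is simple if and only if $P/x$ is a simplex. In that case $x$ lies in exactly $d$ facets: for each edge at $x$, one facet omits that edge and contains the other $d-1$.
\end{enumerate}

\section{Simple neighbours and singular faces}

The first lemma is a variant of the first theorem in \cite[\S2]{PUY20}, and uses the same idea. Its second assertion is classical.

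\begin{lemma}\label{lem:apex}
Let $v$ be a vertex of a $d$-polytope $P$ with $n$ vertices. Unless $P$ is a pyramid with apex $v$, the vertex $v$ has at most $n-d$ simple neighbours.

In particular, a simple $d$-polytope other than a simplex has at least $2d$ vertices.
\end{lemma}

\begin{proof}
Suppose that $v$ is not an apex. We may assume that it has a simple neighbour. Choose a facet $F$ containing that neighbour but not $v$, and a vertex $y\notin F\cup\{v\}$. Let $X$ be the set of simple neighbours of $v$ in $F$, and let $W$ be the set of vertices outside $X$ that have a neighbour in $X$. By (F4), $v$ is the only neighbour outside $F$ of a vertex in $X$, so $W\subseteq(F\setminus X)\cup\{v\}$. Hence $W$ separates $X$ from $y$, and $|W|\ge d$ by (F1). No member of $W$ is a simple neighbour of $v$, which proves the bound.

If $P$ is simple, then $v$ has $d$ simple neighbours. So either $n\ge2d$, or $v$ is an apex and $n=d+1$.
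\end{proof}

Let $R$ be a nonempty proper face of $P$. Two distinct faces covering $R$ intersect in $R$. Together with (F2), applied to an affine function that vanishes on $R$ and is positive at the other vertices, this gives the following.
\begin{equation}\label{eq:cover}
\parbox{0.82\textwidth}{The sets $L\setminus R$, where $L$ covers $R$, are pairwise disjoint, and every vertex of $R$ has a neighbour in each of them.}
\end{equation}

Call $R$ \emph{singular} if $P/R$ is not a simplex. The singular vertices are just the nonsimple ones, so every nonsimple vertex lies in a maximal singular face. Conversely, every vertex of a singular face is nonsimple, because quotients of a simplex are simplices.

\begin{lemma}\label{lem:singular}
Let $R$ be a maximal singular face of a $d$-polytope $P$, and put $q:=d-1-\dim R$. Then $2\le q\le d-1$, and at least $2q$ faces cover $R$. Moreover $|R|\ge d-q$, with equality if and only if $R$ is a simplex.
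\end{lemma}

\begin{proof}
The $q$-polytope $P/R$ is not a simplex, so $q\ge2$. By (F3) and the maximality of $R$, all its vertex figures are simplices. Thus it is simple, and has at least $2q$ vertices by \cref{lem:apex}. The remaining claims hold because $d-q=\dim R+1\ge1$.
\end{proof}

\section{Reconstruction: Polytopes with all nonsimple vertices in a face}

We begin by constructing suitable linear orders of the vertices. For disjoint faces, compare \cite[Lem.~4.3]{DNPUY19} and the book orientations of \cite{Doo17}.

\begin{lemma}\label{lem:order}
Let $K$ and $L$ be proper faces, possibly empty, of a polytope with vertex set $V$. There is a linear order of $V$ such that
\begin{enumerate}[(i)]
\item the sets $K\cap L$, $L\setminus K$, $V\setminus(K\cup L)$ and $K\setminus L$ appear one after the other; and
\item if a face $J$ contains a vertex $x\notin K$ and a vertex later than $x$, then $J$ contains a later neighbour of $x$.
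\end{enumerate}
\end{lemma}

\begin{proof}
Choose affine functions $f$ and $g$ such that $f<0$ on $L$ and $f>0$ on $V\setminus L$, while $g=0$ on $K$ and $g>0$ on $V\setminus K$. After perturbing $f$, we may assume that $f/g$ is injective on $V\setminus K$. Order $V$ by the value of $f/g$, read as $-\infty$ on $K\cap L$ and as $+\infty$ on $K\setminus L$, breaking ties arbitrarily. Then (i) holds. For $x\notin K$, the affine function $g(x)f-f(x)g$ vanishes at $x$ and is positive exactly at the vertices later than $x$. So (ii) follows from (F2).
\end{proof}

\begin{theorem}\label{thm:face}
Let $P$ and $Q$ be $d$-polytopes with the same graph, and let $K$ be a set of vertices, possibly empty, that contains all the nonsimple ones. Suppose that $K$ is a face of dimension at most $d-2$ of both polytopes, and that $P$ and $Q$ have the same faces inside $K$. Then $P$ and $Q$ have the same facets.
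\end{theorem}

\begin{proof}
Fix a facet $F$ of $P$, and put $A:=K\cap F$ and $B:=K\setminus F$. Then $A$ is a face of $P$ inside $K$, and hence a face of $Q$. Let $m(P)$ and $m(Q)$ be the numbers of facets of $P$ and of $Q$ that are disjoint from $B$.

Consider any linear order of the vertices that begins with $A$ and ends with $B$. A \emph{peak} of either polytope is a pair $(x,J)$, where $J$ is one of its facets and $x\in J\setminus K$ has no later neighbour in $J$. By (F4), a vertex $x\notin K$ belongs to $d$ peaks if it has no later neighbour, to one peak if it has exactly one, and to none otherwise. Therefore \emph{$P$ and $Q$ have the same number of peaks.}

A facet $J$ disjoint from $B$ is not contained in $A$, since $\dim K\le d-2$. Its last vertex $x$ therefore lies outside $K$, and $(x,J)$ is a peak. Call such peaks \emph{trivial}. There are $m(P)$ trivial peaks of $P$, and $m(Q)$ of $Q$. If the order has property (ii) of \cref{lem:order} for one of the two polytopes, then every peak $(x,J)$ of that polytope is trivial: $x$ must be last in $J$, and so $J$ misses $B$.

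Now apply \cref{lem:order} to $Q$, with $L=A$. In this order each polytope has exactly $m(Q)$ peaks, so $m(P)\le m(Q)$. Next apply it to $P$, with $L=F$. In this second order each polytope has exactly $m(P)$ peaks. As $Q$ has $m(Q)\ge m(P)$ trivial peaks, all its peaks are trivial.

In the second order, $F$ is an initial segment. Its last vertex $x$ lies outside $K$ and so is simple. Let $F'$ be the facet of $Q$ that contains the same $d-1$ edges at $x$ as $F$ does. Then $(x,F')$ is a peak of $Q$. Since it is trivial, $x$ is last in $F'$, whence $F'\subseteq F$.

Thus every facet of $P$ contains a facet of $Q$. By symmetry, $F'$ in turn contains a facet of $P$, which can only be $F$. So $F'=F$, and the theorem follows by symmetry.
\end{proof}

The case $K=\emptyset$ is the theorem of Blind and Mani. It allows us to dispense with the hypothesis on the faces inside $K$ when $K$ is a simple polytope.

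\begin{corollary}\label{cor:face}
Let $P$ and $Q$ be $d$-polytopes with the same graph. Suppose that in each of them the nonsimple vertices form a face that is a simple polytope of dimension at most $d-2$. Then $P$ and $Q$ have the same facets.
\end{corollary}

\begin{proof}
The two faces are simple polytopes with the same graph, and hence with the same dimension. They have the same faces: this is clear if they have at most one vertex, and otherwise it follows from \cref{thm:face} with $K=\emptyset$. Now apply \cref{thm:face} to $P$ and $Q$, with $K$ the set of nonsimple vertices.
\end{proof}

\section{Polytopes with few vertices}

\begin{proposition}\label{prop:few}
Let $P$ be a $d$-polytope with $d+k$ vertices, of which $\nu\le d-(k-1)/2$ are nonsimple. Then the set $N$ of nonsimple vertices is a simplex face of dimension at most $d-2$.
\end{proposition}

\begin{proof}
We use induction on $d$. We may assume that $N\ne\emptyset$, so that $d\ge3$ and $k\ge2$. Then $\nu\le d-1$, and it suffices to show that $N$ is a simplex face.

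Suppose that $P$ is a pyramid. Its apex is nonsimple, and each other vertex has the same excess in $P$ as in the base. So the base has $(d-1)+k$ vertices, of which $\nu-1$ are nonsimple. By induction these form a simplex face, and $N$ is the pyramid over that face.

Otherwise, take $R$ and $q$ as in \cref{lem:singular}, and put $b:=|N\setminus R|=\nu-|R|$. Let $v\in R$ have $s$ simple neighbours. By \eqref{eq:cover}, $v$ has at least $2q$ neighbours outside $R$, and at most $b$ of them are nonsimple. \cref{lem:apex} and the hypothesis give
\[
2q-b\le s\le k\le 2(d-\nu)+1=2(d-|R|)-2b+1 .
\]
Hence $2\bigl(|R|-(d-q)\bigr)+b\le1$. So $|R|=d-q$, that is, $R$ is a simplex, and $b\le1$. If $b=0$, then $N=R$.

Suppose that $N=R\cup\{u\}$ with $u\notin R$. The displayed inequalities now give $s<2q$. By \eqref{eq:cover}, there is a face $L$ covering $R$ such that $u$ is the only neighbour of $v$ in $L\setminus R$. Only one face covering $R$ can contain $u$, so $L$ is the same for all $v\in R$. If $L$ had a vertex outside $N$, then $\dim L\ge2$ and $u$ would separate that vertex from $R$ in the graph of $L$, contrary to (F1). Thus $N=L$ is a pyramid over the simplex $R$.
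\end{proof}

\begin{theorem}\label{thm:few}
A $d$-polytope with $d+k$ vertices, of which at most $d-(k-1)/2$ are nonsimple, is reconstructible from its graph.

For $k=4,5$ and $d\ge k$, no larger number of nonsimple vertices can be allowed.
\end{theorem}

\begin{proof}
Any $d$-polytope with the same graph satisfies the same hypothesis, so \cref{prop:few} and \cref{cor:face} apply.

For $k\ge4$, \cite[Prop.~2.2]{DNPUY19} provides two $k$-polytopes with the same graph but different numbers of facets, each having $2k$ vertices, $k-1$ of them nonsimple. The $(d-k)$-fold pyramids over them have $d+k$ vertices, $d-1$ of them nonsimple. For $k=4,5$ the theorem allows $d-2$.
\end{proof}

Since $d-k+3\le d-(k-1)/2$ for $k\ge5$, and the bound allows $d-2$ nonsimple vertices for $k=4$ and $d-1$ for $k\le3$, \cref{thm:few} covers the whole of the second class described in the introduction.

\section{Polytopes with small excess}

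The next proposition also follows from the classification in \cite[Thms.~4.10 and 4.18]{PUY18}; we give a direct proof. The estimate \eqref{eq:total} below is modelled on the one in \cite[Lem.~2.6]{PUY18} for the intersection of two facets. It reproves the excess theorem of \cite{PUY18}, that a nonsimple $d$-polytope has excess at least $d-2$. Another proof of that theorem, using vertex figures, is given in \cite{PWY24}.

\begin{proposition}\label{prop:excess}
Let $P$ be a $d$-polytope with $d\ge4$ and $\xi(P)\le d-1$. Then the set $N$ of nonsimple vertices is a face, and this face is a simple polytope of dimension at most $d-3$.
\end{proposition}

\begin{proof}
We may assume that $N\neq\emptyset$. Let $R$ be any maximal singular face, and let $q$ be as in \cref{lem:singular}; in particular $\dim R=d-1-q\le d-3$. Write $\xi_R(v)$ for the excess of a vertex $v$ in the polytope $R$. By \eqref{eq:cover}, each $v\in R$ has at least $2q$ neighbours outside $R$, so
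\begin{equation}\label{eq:vertex}
\xi(v)\ge \bigl(\xi_R(v)+d-1-q\bigr)+2q-d=\xi_R(v)+q-1 .
\end{equation}
Summing over $R$, we obtain
\begin{equation}\label{eq:total}
\sum_{v\in R}\xi(v)\ge\xi(R)+(q-1)|R|\ge(q-1)(d-q)\ge d-2,
\end{equation}
the last step because $(q-1)(d-q)-(d-2)=(q-2)(d-1-q)$. If $R$ were not a simple polytope, we would have $\xi(R)\ge1$ and $|R|\ge d-q+1$, and the sum would be at least $d$. So $R$ is simple. As $N$ is the union of the maximal singular faces, it remains to show that there is only one.

Suppose that $R'$ is another, and choose $u\in R'\setminus R$ and $w\in R\setminus R'$. By \eqref{eq:total}, the vertices outside $R$ have total excess at most one, and so do the vertices outside $R'$. Hence
\[
N=R\cup\{u\}=R'\cup\{w\}\quad\text{and}\quad\xi(u)=\xi(w)=1 .
\]
Applying \eqref{eq:vertex} to $w$ gives $q=2$. Thus $R$ has at least $d-2$ vertices, and their total excess is at most $d-2$. So $R$ is a $(d-3)$-simplex whose vertices all have degree $d+1$ in $P$, and the same is true of $R'$.

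The face $S:=R\cap R'=R\setminus\{w\}$ is a $(d-4)$-simplex, nonempty since $d\ge4$, and $P/S$ is a 3-polytope. A vertex of $S$ has $(d+1)-(d-4)=5$ neighbours outside $S$, so $P/S$ has at most five vertices by \eqref{eq:cover}. Its nonsimple vertices are the singular faces covering $S$. Both $R$ and $R'$ are such faces. Any other face covering $S$ contains a vertex outside $R\cup R'=N$, and so is not singular. Therefore $P/S$ has exactly two nonsimple vertices, and its degree sequence must be $(4,4,3,3,3)$. This is impossible, as the sum is odd.
\end{proof}

\begin{theorem}\label{thm:excess}
Every $d$-polytope with excess at most $d-1$ is reconstructible from its graph.

For each $d\ge4$, the bound $d-1$ cannot be raised.
\end{theorem}

\begin{proof}
For $d\le2$ there is nothing to prove, and for $d=3$ the graph determines the facets by Whitney's theorem \cite{Whi32}. Let $d\ge4$. Two $d$-polytopes with the same graph have the same excess, so \cref{prop:excess} applies to both. By \cref{cor:face}, they have the same facets.

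For sharpness we recall the example used in \cite{PUY20}. The bipyramid over a $(d-1)$-simplex has $2d$ facets, and the pyramid over a bipyramid over a $(d-2)$-simplex has $2d-1$. For $d\ge4$, the graph of each is the complete graph on $d+2$ vertices with one edge removed, and the excess is $d$.
\end{proof}

\end{document}
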